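\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
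\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oD}{\overline{\cD}}
\newcommand{\uphi}{\underline{\phi}}
\newcommand{\upsi}{\underline{\psi}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title[Multi-flocks: a short proof]{Multi-flocks: a short proof of flocking\\ under alignment and attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shvydkoy and Tadmor on multi-flocks driven by alignment and convex attraction: each flock keeps a diameter bounded independently of its number of agents, aggregates, and aligns at an algebraic rate. We bound the diameter first, by one differential inequality with constant coefficients, and obtain the decay from a second one. The argument improves the energy decay from $t^{-1+\delta}$ to $t^{-1}$, and admits thinner communication tails when the potential is subquadratic. The accompanying theorems on fast and slow alignment are also recovered.
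\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We revisit the large-time behavior of \emph{multi-flocks}, introduced by Shvydkoy and Tadmor \cite{ShvT} as a multi-scale version of the Cucker--Smale model \cite{CS}. A crowd is divided into flocks $\al=1,\dots,A$. The $\al$-flock has $N_\al$ agents, with masses $m_{\al i}>0$, positions $\bx_{\al i}\in\R^d$ and velocities $\bv_{\al i}\in\R^d$. The other flocks see it only through its mass, center of mass and mean velocity,
\[
M_\al=\sum_i m_{\al i},\qquad \bX_\al=\frac1{M_\al}\sum_i m_{\al i}\bx_{\al i},\qquad \bV_\al=\frac1{M_\al}\sum_i m_{\al i}\bv_{\al i}.
\]
The agents obey the master equation
\begin{equation}\label{e:master}
\left\{
\begin{aligned}
\dot\bx_{\al i}&=\bv_{\al i},\\
\dot\bv_{\al i}&=\lambda_\al\sum_{k}m_{\al k}\phi_\al(\bx_{\al i},\bx_{\al k})(\bv_{\al k}-\bv_{\al i})
+\mu\sum_{\al'\neq\al}M_{\al'}\psi(\bX_\al,\bX_{\al'})(\bV_{\al'}-\bv_{\al i})+\bF_{\al i}.
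\end{aligned}\right.
\end{equation}
Here $\lambda_\al>0$ and $\mu\geq0$, and the kernels $\phi_\al,\psi$ are symmetric, non-negative, continuous and bounded. The last term is the attraction within the flock, induced by a radial potential $U(\bx)=U(|\bx|)$,
\[
\bF_{\al i}=-\frac1{M_\al}\sum_k m_{\al k}\nabla U(\bx_{\al i}-\bx_{\al k}).
\]
The system analyzed in \cite[Section 4]{ShvT} is the case $m_{\al i}=1/N_\al$, $\lambda_\al=1$, with radial kernels. Interactions within a flock cancel in pairs, so averaging \eqref{e:master} gives the up-scaled system
\begin{equation}\label{e:macro}
\dot\bX_\al=\bV_\al,\qquad \dot\bV_\al=\mu\sum_{\al'\neq\al}M_{\al'}\psi(\bX_\al,\bX_{\al'})(\bV_{\al'}-\bV_\al).
\end{equation}
It conserves $\bV=\frac1M\sum_\al M_\al\bV_\al$, where $M=\sum_\al M_\al$. We use the notation
\[
\cD_\al=\max_{i,k}|\bx_{\al i}-\bx_{\al k}|,\qquad \cD=\max_{\al,\al'}|\bX_\al-\bX_{\al'}|,\qquad \jb{z}=(1+|z|^2)^{1/2}.
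\]

\subsection{Statement of main results}
The flocking theory of \eqref{e:master} has two parts: pure alignment, and alignment with attraction. The second accounts for most of the work in the agent-based theory of \cite{ShvT}, and it is our main subject. The first is included so that this theory is proved here in full. We do not address the hydrodynamic results of that paper.

Section~\ref{s:align} treats the case $U=0$. We say that a kernel $\phi$ has a \emph{fat tail} if $\phi(\bx,\by)\geq\uphi(|\bx-\by|)$ for a continuous non-increasing function $\uphi>0$ with $\int_0^\infty\uphi=\infty$. The standard example is $\uphi(r)=c\jb{r}^{-\eta}$ with $0\leq\eta\leq1$.

\begin{theorem}[{\bf Fast and slow alignment}]\label{t:align}
Let $U=0$.
\begin{enumerate}
\item[(i)] If $\phi_\al$ has a fat tail, then $\cD_\al(t)\leq\oD_\al$, where $\oD_\al$ depends only on the data of the $\al$-flock, and
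\[
\max_i|\bv_{\al i}(t)-\bV_\al(t)|\lesssim e^{-\delta_\al t},\qquad \delta_\al=\lambda_\al M_\al\uphi_\al(\oD_\al).
\]
\item[(ii)] If $A\geq2$, $\mu>0$ and $\psi$ has a fat tail, then $\cD(t)\leq\oD$ and
\[
\max_{\al,i}|\bv_{\al i}(t)-\bV|\lesssim e^{-\delta t},\qquad
\delta=\mu M\upsi(\oD)-\max_\al\big(\mu M_\al\upsi(\oD)-\delta_\al\big)_+>0.
\]
Here we set $\delta_\al=0$ if $\phi_\al$ has no fat tail.
\end{enumerate}
\end{theorem}

These are \cite[Theorems 1.2 and 1.3]{ShvT}. The form of the rate in (ii) is explained in Remark~\ref{r:rate}.

Section~\ref{s:attr} treats attraction. For some $c_0>0$ and $\gamma\geq0$, the inner kernel is assumed to satisfy
\begin{equation}\label{e:phi}
\phi_\al(\bx,\by)\geq c_0\jb{\bx-\by}^{-\gamma}.
\end{equation}
The potential is convex with power growth: for some $\beta\geq1$ and $a_0,a_1,a_2,L'>0$,
\begin{equation}\label{e:U}
\begin{gathered}
U\in C^2([0,\infty)),\qquad U(0)=U'(0)=0,\qquad U''\geq0,\\
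U(r)\geq a_0r^\beta,\qquad U'(r)\leq a_1r^{\beta-1},\qquad U''(r)\leq a_2r^{\beta-2}\qquad\text{for } r>L'.
\end{gathered}
\end{equation}
We denote by $L=\max\{r:U(r)=0\}$ the distance at which attraction sets in.

\begin{theorem}[{\bf Flocking with attraction}]\label{t:main}
Assume \eqref{e:phi} and \eqref{e:U}. Along every solution of \eqref{e:master}, the $\al$-flock stays bounded and aggregates,
\begin{equation}\label{e:flock}
\sup_{t\geq0}\cD_\al(t)\leq\oD_\al,\qquad \limsup_{t\to\infty}\cD_\al(t)\leq L,
\end{equation}
and its energy decays,
\begin{equation}\label{e:decay}
\frac1{2M_\al}\sum_im_{\al i}|\bv_{\al i}-\bV_\al|^2+\frac1{2M_\al^2}\sum_{i,k}m_{\al i}m_{\al k}U(\bx_{\al i}-\bx_{\al k})\leq\frac{C}{\jb t}.
\end{equation}
If in addition
\begin{equation}\label{e:range}
\beta>1,\qquad \gamma<\min\{\beta,2\},
\end{equation}
then $\oD_\al$ and $C$ are independent of $N_\al$ and of the individual masses. They depend only on $U$, $\gamma$, $c_0$, $\lambda_\al M_\al$, $\mu M$, $\|\phi_\al\|_\infty$, $\|\psi\|_\infty$, and on bounds for the initial position and velocity diameters of the $\al$-flock.
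\end{theorem}

This contains \cite[Theorem 1.4]{ShvT} and its detailed version \cite[Theorem 4.1]{ShvT}. There the decay is $C_\delta\jb t^{-1+\delta}$ for every $\delta>0$, and independence of $N_\al$ is obtained for $\beta>1$ and
\[
\gamma<\min\big\{\max\{1,\tfrac32\beta-1\},\,2\big\}.
\]
The range \eqref{e:range} is the same for $\beta\geq2$ and strictly larger for $1<\beta<2$. The exponent $1$ in \eqref{e:decay} is the best one valid for the whole class \eqref{e:U}; see Remark~\ref{r:sharp}. When $U$ is quadratic near the origin, the same inequalities give the exponential aggregation of \cite[Theorem 4.2]{ShvT}; see Corollary~\ref{c:exp}.

The difficulty in Theorem~\ref{t:main} is independence of $N_\al$. The total energy says little about a single light agent, which might travel far enough to weaken its communication with the rest. In \cite{ShvT} this is resolved in four rounds. An algebraic growth bound on the diameter is derived, separately in three ranges of $\beta$. A hypocoercive functional with a time-dependent weight then gives energy decay. The decay improves the growth bound. Finally, a second functional with a new weight bounds the diameter.

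Our observation is that \emph{confinement needs no decay}. While the flock stays in a ball of radius $R$, each agent is an oscillator damped at a rate $\ep\sim R^{-\gamma}$. Put $\theta=\min\{\beta,2\}$. Because the total energy is bounded, the other agents supply it with power at most of order $R^{\beta-\theta}$. Its energy thus stays below a multiple of $R^{\beta-\theta+\gamma}$, whereas reaching the boundary costs $a_0R^\beta$. This explains \eqref{e:range}. Once the flock is confined, the kernel is bounded below and \eqref{e:decay} follows in a few lines.

Several ingredients come from earlier work. The particle energy, and the use of zero momentum to estimate the time derivative of the mean potential, are due to Shu and Tadmor \cite[Lemma 2.1]{ShuT2}. Both appear in \cite{ShvT}, as do the moving frame and the position--velocity corrector. The closest precedent for our confinement argument is \cite[Section 3.1]{ShuT1}, where the kernel is frozen at its minimum over a large ball, for external potentials of quadratic growth. Shifting the velocity by a small multiple of the position is classical for damped wave equations \cite[Chapter IV]{Temam}. Lyapunov functions with weight $t^2$ are standard for inertial gradient systems \cite{SBC,AC}. The contribution here is the reversed order of the argument, together with Lemmas~\ref{l:particle} and~\ref{l:power}, which make it possible and remove the case analysis.

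Among later results, a $1/t$ rate for two agents with local communication appears in \cite{Shv}, and mean-square flocking for potentials of quadratic growth is studied in \cite{CCKT,HW}. The proofs below do not rely on any of the cited results.

\section{From multi-flocks to a single flock}\label{s:reduce}

Fix $\al$, and set
\[
m_i=\frac{m_{\al i}}{M_\al},\qquad \by_i=\bx_{\al i}-\bX_\al,\qquad \bw_i=\bv_{\al i}-\bV_\al.
\]
We write $\by_{ik}=\by_i-\by_k$ and $\bw_{ik}=\bw_i-\bw_k$. By construction,
\begin{equation}\label{e:center}
\sum_km_k=1,\qquad \sum_km_k\by_k=\sum_km_k\bw_k=0.
\end{equation}
After \eqref{e:macro} is subtracted from \eqref{e:master}, the other flocks contribute only the friction $-\mu S_\al(t)\bw_i$, where $S_\al=\sum_{\al'\neq\al}M_{\al'}\psi(\bX_\al,\bX_{\al'})$. Since $-\bw_i=\sum_km_k(\bw_k-\bw_i)$, this friction is itself an alignment term. We are left with a single flock,
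\begin{equation}\label{e:one}
\dot\by_i=\bw_i,\qquad \dot\bw_i=\sum_km_k\om_{ik}(\bw_k-\bw_i)-\sum_km_k\nabla U(\by_{ik}),
\end{equation}
whose communication rates are symmetric and bounded:
\begin{equation}\label{e:omega}
\om_{ik}(t)=\lambda_\al M_\al\phi_\al(\bx_{\al i},\bx_{\al k})+\mu S_\al(t)\leq\Lambda:=\lambda_\al M_\al\|\phi_\al\|_\infty+\mu M\|\psi\|_\infty.
\end{equation}
Define the kinetic energy, the potential energy and the dissipation by
\[
\cK=\frac12\sum_im_i|\bw_i|^2,\qquad \cP=\frac12\sum_{i,k}m_im_kU(\by_{ik}),\qquad \cI=\frac12\sum_{i,k}m_im_k\om_{ik}|\bw_{ik}|^2.
\]
The total energy $\cE=\cK+\cP$ is the left side of \eqref{e:decay}. Testing \eqref{e:one} with $m_i\bw_i$ and symmetrizing in $i,k$ gives
\begin{equation}\label{e:law}
\dot\cE=-\cI,\qquad\text{hence}\qquad \cE(t)\leq\cE_0:=\cE(0).
\end{equation}
Since \eqref{e:macro} is linear in the velocities with bounded coefficients, this also shows that solutions are global.

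\section{Fast and slow alignment}\label{s:align}

We use the Lyapunov function of Ha and Liu \cite{HL}. As in \cite{CFRT}, velocities are measured from their mean.

\begin{proof}[Proof of Theorem~\ref{t:align}]
Consider \eqref{e:center}--\eqref{e:one} with $U=0$, and suppose that $\om_{ik}(t)\geq\kappa(t)$ for all $i,k$. Then
\[
\dot\bw_i=-\kappa\bw_i+\sum_km_k(\om_{ik}-\kappa)(\bw_k-\bw_i).
\]
If $|\bw_i|$ is maximal, then $\bw_i\cdot(\bw_k-\bw_i)\leq0$ for every $k$. So the locally Lipschitz function $W=\max_i|\bw_i|$ satisfies
\begin{equation}\label{e:W}
\dot W\leq-\kappa W\qquad\text{a.e.}
\end{equation}

For (i), take $\kappa=\lambda_\al M_\al\uphi_\al(\cD_\al)$. Since $\dot\cD_\al\leq2W$ a.e., the function $2W+\lambda_\al M_\al\int_0^{\cD_\al}\uphi_\al$ does not increase. The fat tail forces $\cD_\al\leq\oD_\al$, and \eqref{e:W} gives the rate $\delta_\al$.

For (ii), note that the centered form of \eqref{e:macro} is another instance of \eqref{e:one}, with masses $M_\al/M$ and rates $\mu M\psi$. The same argument gives $\cD\leq\oD$ and $|\bV_\al-\bV|\lesssim\exp(-\mu M\upsi(\oD)t)$. Inside the $\al$-flock we may now take $\kappa=\delta_\al+\mu(M-M_\al)\upsi(\oD)\geq\delta$ in \eqref{e:W}. The triangle inequality finishes the proof.
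\end{proof}

\begin{remark}[{\bf The global rate}]\label{r:rate}
The rate stated in \cite{ShvT} is $\mu M\upsi(\oD)$. It equals our $\delta$ in the multi-scale regime $\delta_\al\geq\mu M_\al\upsi(\oD)$. It is also valid whenever $\upsi$ tends to zero at infinity, after enlarging $\oD$. In general a correction is needed: if $\psi\equiv1$ and $\phi_\al\equiv0$, then $\bw_i$ decays exactly at the rate $\mu(M-M_\al)$.
\end{remark}

\section{Alignment with attraction}\label{s:attr}

We now prove Theorem~\ref{t:main}. By \eqref{e:phi} and \eqref{e:omega}, the rates in \eqref{e:one} satisfy
\begin{equation}\label{e:bounds}
c\jb{\by_{ik}}^{-\gamma}\leq\om_{ik}\leq\Lambda,\qquad c=\lambda_\al M_\al c_0.
\end{equation}

\subsection{Confinement}
In this subsection we assume \eqref{e:range} and write $\theta=\min\{\beta,2\}\in(1,2]$. The letter $C$ denotes constants that depend only on the quantities listed in Theorem~\ref{t:main}. In particular $\cE_0\leq C$, and $C$ never depends on the radius $R$ used below.

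The force on the $i$th agent is $-\nabla\Phi(\by_i,t)$, where
\[
\Phi(\by,t)=\sum_km_kU(\by-\by_k(t))
\]
is convex in $\by$. Jensen's inequality and \eqref{e:center} give
\begin{equation}\label{e:jensen}
U(\by)\leq\Phi(\by,t),\qquad \Phi(0,t)=\sum_km_kU(\by_k)\leq\sum_km_k\Phi(\by_k,t)=2\cP.
\end{equation}
For a constant $\ep>0$, define the shifted particle energy
\begin{equation}\label{e:H}
\cH_i=\frac12|\bw_i+\ep\by_i|^2+\Phi(\by_i,t)\ \geq\ U(\by_i).
\end{equation}

\begin{lemma}[{\bf Damping of one agent}]\label{l:particle}
At any time at which $\om_{ik}\geq2\ep$ for all $k$,
\begin{equation}\label{e:key}
\dot\cH_i+\ep\cH_i\leq\Lambda\cE+\frac\Lambda2\ep^2|\by_i|^2+(\partial_t\Phi)(\by_i,t).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bp_i=\bw_i+\ep\by_i$. By \eqref{e:center}, $\dot\bp_i=\sum_km_k(\om_{ik}-\ep)(\bw_k-\bw_i)-\nabla\Phi$, where $\Phi$ and its derivatives are evaluated at $(\by_i,t)$. Hence
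\[
\dot\cH_i=\sum_km_k(\om_{ik}-\ep)\,\bp_i\cdot(\bw_k-\bw_i)-\ep\,\by_i\cdot\nabla\Phi+\partial_t\Phi.
\]
We have $\ep\leq\om_{ik}-\ep\leq\Lambda$ and
\[
\bp_i\cdot(\bw_k-\bw_i)=\bp_i\cdot(\bw_k+\ep\by_i)-|\bp_i|^2\leq\frac12|\bw_k+\ep\by_i|^2-\frac12|\bp_i|^2.
\]
Using \eqref{e:center} again, the sum is at most $\Lambda\cK+\frac\Lambda2\ep^2|\by_i|^2-\frac\ep2|\bp_i|^2$. By convexity and \eqref{e:jensen},
\[
-\ep\,\by_i\cdot\nabla\Phi\leq\ep\Phi(0,t)-\ep\Phi\leq\Lambda\cP-\ep\Phi.
\]
Adding the two bounds gives \eqref{e:key}.
\end{proof}

\begin{lemma}[{\bf Power supplied by the flock}]\label{l:power}
If $R\geq1$ and $|\by_k|\leq R$ for all $k$, then
\[
|(\partial_t\Phi)(\by_i,t)|\leq CR^{\beta-\theta}\sqrt{\cK}.
\]
\end{lemma}

\begin{proof}
The eigenvalues of $D^2U(\bx)$ are $U''(|\bx|)$ and $U'(|\bx|)/|\bx|$. So \eqref{e:U} gives
\[
|D^2U(\bx)|\leq C\jb{\bx}^{\beta-2}\leq CR^{\beta-\theta}|\bx|^{\theta-2},\qquad 0<|\bx|\leq2R.
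\]
The integral of $|\bx|^{\theta-2}$ over any segment of length $\ell$ is at most $2\int_0^\ell s^{\theta-2}\,\mathrm{d}s=\frac{2}{\theta-1}\ell^{\theta-1}$. Therefore
\[
|\nabla U(\by_i-\by_k)-\nabla U(\by_i)|\leq CR^{\beta-\theta}|\by_k|^{\theta-1}.
\]
Since $\sum_km_k\bw_k=0$, the Cauchy--Schwarz inequality yields
\[
|\partial_t\Phi|=\Big|\sum_km_k\big(\nabla U(\by_i-\by_k)-\nabla U(\by_i)\big)\cdot\bw_k\Big|
\leq CR^{\beta-\theta}\sqrt{\cK}\,\Big(\sum_km_k|\by_k|^{2\theta-2}\Big)^{1/2}.
\]
As $2\theta-2\leq\beta$, we have $|\by|^{2\theta-2}\leq C(1+U(\by))$. By \eqref{e:jensen}, the last sum is at most $C(1+2\cE_0)$.
\end{proof}

\begin{proof}[Proof of the uniform diameter bound]
Increasing $\gamma$ weakens \eqref{e:bounds}, so we may assume $1\leq\gamma<\theta$. Take $R>\max\{1,L',\max_k|\by_k(0)|\}$, and set
\[
\ep=\frac c2(3R)^{-\gamma},\qquad\text{so that}\qquad \ep\leq\ep R\leq c.
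\]
Suppose that some agent reaches the sphere of radius $R$. Let $T$ be the first time this happens, say $|\by_i(T)|=R$. On $[0,T]$ we have $\jb{\by_{ik}}\leq3R$, hence $\om_{ik}\geq2\ep$. The two lemmas and \eqref{e:law} then give
\[
\dot\cH_i+\ep\cH_i\leq CR^{\beta-\theta}\quad\text{on }[0,T],\qquad \cH_i(0)\leq C.
\]
Integrating, and recalling \eqref{e:H},
\[
a_0R^\beta\leq\cH_i(T)\leq C+\frac{CR^{\beta-\theta}}{\ep}\leq CR^{\beta-(\theta-\gamma)}.
\]
This is impossible once $R^{\theta-\gamma}>C/a_0$. For such an $R$ no agent reaches the sphere, and $\cD_\al(t)\leq2R$ for all $t\geq0$.
\end{proof}

\subsection{Decay and aggregation}
Without \eqref{e:range} the diameter is still bounded, though the bound now depends on the masses. Indeed,
\begin{equation}\label{e:pair}
(\min_im_i)^2\,U(\cD_\al(t))\leq\cP(t)\leq\cE(t)\leq\cE_0.
\end{equation}
In either case, fix $R\geq1$ with $|\by_k(t)|\leq R$ for all $k$ and $t$. Then $\om_{ik}\geq\kappa:=c(3R)^{-\gamma}$, and \eqref{e:center} gives $\cI\geq2\kappa\cK$.

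\begin{proof}[End of the proof of Theorem~\ref{t:main}]
Let
\[
\cX=\sum_im_i\by_i\cdot\bw_i,\qquad \cJ=\sum_im_i|\by_i|^2=\frac12\sum_{i,k}m_im_k|\by_{ik}|^2.
\]
Then $\cJ\leq R^2$ and $|\cX|\leq\sqrt{2\cJ\cK}\leq R\sqrt{2\cE_0}$. By symmetrization, the Cauchy--Schwarz inequality, and the convexity bound $\by\cdot\nabla U(\by)\geq U(\by)$,
\[
\dot\cX=2\cK-\frac12\sum_{i,k}m_im_k\big(\om_{ik}\,\by_{ik}\cdot\bw_{ik}+\by_{ik}\cdot\nabla U(\by_{ik})\big)\leq2\cK+\sqrt{\Lambda\cJ\cI}-\cP.
\]
Since $\cK\leq\sqrt{\cE_0\cI/(2\kappa)}$, we obtain
\begin{equation}\label{e:virial}
\dot\cX+\cE\leq3\cK+\sqrt{\Lambda\cJ\cI}\leq B\sqrt{\cI},\qquad B=3\sqrt{\cE_0/(2\kappa)}+R\sqrt\Lambda.
\end{equation}
Together with $\dot\cE=-\cI$, this gives
\[
\ddt\big(t^2\cE+2t\cX\big)=2t(\dot\cX+\cE)-t^2\cI+2\cX\leq2Bt\sqrt\cI-t^2\cI+2\cX\leq B^2+2R\sqrt{2\cE_0}.
\]
Integrating from $0$ yields $t\,\cE(t)\leq B^2+4R\sqrt{2\cE_0}$. Combined with $\cE\leq\cE_0$, this is \eqref{e:decay}. The constant depends on the number of agents and on their masses only through $R$, so it is uniform under \eqref{e:range}.

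Finally, \eqref{e:pair} shows that $U(\cD_\al(t))\to0$. As $U$ is non-decreasing and positive on $(L,\infty)$, the second assertion of \eqref{e:flock} follows.
\end{proof}

\begin{remark}[{\bf Sharpness of the exponent}]\label{r:sharp}
Take one flock of two agents of mass $\frac12$ on the line, with $\lambda_1\phi_1\equiv1$ and $U(r)=\frac1\beta(r-L)_+^\beta$, where $\beta>2$. While positive, the excess distance $s=\cD_1-L$ solves $\ddot s+\dot s+s^{\beta-1}=0$. If $4(\beta-1)s_0^{\beta-2}<1$, the region
\[
0<s\leq s_0,\qquad -2s^{\beta-1}\leq\dot s\leq0
\]
is forward invariant. Indeed, $\ddot s<0$ on its upper edge, and on its lower edge
\[
\ddt\big(\dot s+2s^{\beta-1}\big)=s^{\beta-1}\big(1-4(\beta-1)s^{\beta-2}\big)>0.
\]
Solutions in this region satisfy $s\gtrsim\jb t^{-1/(\beta-2)}$, so $\cE\gtrsim\jb t^{-\beta/(\beta-2)}$. The last exponent tends to $1$ as $\beta\to\infty$.
\end{remark}

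If the potential does not degenerate at the origin, \eqref{e:key} and \eqref{e:virial} give collapse to a point.

\begin{corollary}[{\bf Exponential aggregation}]\label{c:exp}
Assume \eqref{e:phi}, \eqref{e:U}, \eqref{e:range}, and $U(r)\geq a_0r^2$ for small $r$. Then there are $C,\delta>0$, independent of $N_\al$, such that
\[
\cD_\al(t)+\max_i|\bv_{\al i}(t)-\bV_\al(t)|\leq Ce^{-\delta t}.
\]
\end{corollary}

\begin{proof}
Choose $b>0$ with $U(r)\geq br^2$ on $[0,2R]$. Then $\cJ\leq\cP/b$, so $|\cX|\leq C_1\cE$. The first inequality in \eqref{e:virial} and $\cI\geq2\kappa\cK$ give $\dot\cX+\frac12\cE\leq C_2\cI$. The function $(2C_1+C_2)\cE+\cX$ is comparable to $\cE$, and its derivative is at most $-\frac12\cE$. Hence $\cE$ decays exponentially.

Now take $\ep=\min\{\kappa/2,\,b/\Lambda\}$. We have $\cH_i\geq\frac12|\bw_i+\ep\by_i|^2+b|\by_i|^2$, so Lemmas~\ref{l:particle} and~\ref{l:power} give $\dot\cH_i+\frac\ep2\cH_i\leq C\sqrt\cE$. Thus $\cH_i$ decays exponentially, uniformly in $i$, and so do $\by_i$ and $\bw_i$.
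\end{proof}

\end{document}
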